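\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem*{problem*}{Problem}
\numberwithin{equation}{section}

\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\algname}[1]{\texttt{#1}}

\title{Rapid mixing and exact sampling for planar tanglegrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tanglegram is a pair of rooted binary trees with a matching between their leaves, and it is planar if it has a layout without crossings. Liu asked for an efficient way to generate planar tanglegrams uniformly at random. Black et al.\ reduced this to sampling pairs of triangulations of a convex polygon with no common diagonal. They introduced a flip walk on these pairs and left its mixing time open. We prove that their walk mixes in polynomial time. The same holds, with one polynomial for all choices, for the flip walk on the triangulations that avoid any prescribed set of noncrossing diagonals. The main step is a counting theorem: the probability of avoiding such a set factors, up to an absolute constant, when the polygon is cut along any triangle. Finally, we solve Liu's problem with an exactly uniform sampler.
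\end{abstract}

\section{Introduction}

A \emph{tanglegram} of size $n$ consists of an ordered pair of rooted binary trees with $n$ leaves each and a perfect matching between the two sets of leaves. We identify isomorphic tanglegrams. A \emph{layout} puts the leaves on two parallel lines, embeds the trees on the outer sides, and draws the matching with straight segments. The tanglegram is \emph{planar} if in some layout no two segments cross. Two internal vertices, one in each tree, form a \emph{leaf-matched pair} if the leaves below them are matched to each other. A tanglegram is \emph{irreducible} if the roots are the only such pair.

Tanglegrams are used to compare evolutionary trees \cite{reduction}. Billey, Konvalinka, and Matsen counted them and showed how to generate them uniformly at random \cite{count}. In the planar case, Czabarka, Sz\'ekely, and Wagner found the forbidden subtanglegrams \cite{kura}, and Ralaivaosaona, Ravelomanana, and Wagner carried out the enumeration \cite{RRW}. Liu described all crossing-free layouts of a planar tanglegram \cite{liu} and raised the following problem. Planar tanglegrams are far too rare for rejection from all tanglegrams to solve it.

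\begin{problem*}[\textbf{Planar Tanglegram Sampling} \cite{liu}]
Give an efficient algorithm whose output is a uniformly random planar tanglegram of size $n$.
\end{problem*}

Black, Liu, McDonough, Nelson, Wigal, Yin, and Yoo reduced this problem to the irreducible case \cite{black}. By \cite{RRW}, planar layouts of irreducible tanglegrams correspond to ordered pairs of triangulations of a convex polygon that are \emph{disjoint}, meaning that they share no diagonal. Black et al.\ defined a graph $\cD_n$ on the disjoint pairs of an $n$-gon. A move flips a diagonal in one triangulation, and if the new diagonal belongs to the other triangulation, then it is flipped there too. The \emph{flip walk} is the simple random walk on $\cD_n$. They proved that it converges to the uniform distribution, and they left the rate of convergence open.

\begin{problem*}[\textbf{Flip Walk Mixing} \cite{black}]
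Bound the mixing time of the flip walk on $\cD_n$.
\end{problem*}

For a single unconstrained triangulation, polynomial mixing goes back to Molloy, Reed, and Steiger \cite{MRS} and McShine and Tetali \cite{MT}. Their bounds were improved by Eppstein and Frishberg \cite{EF} and by Alev, Frishberg, Sarantis, and Tetali \cite{AFST}. These results do not transfer by direct comparison, because only an exponentially small fraction of all pairs are disjoint. To our knowledge, no polynomial bound was known for $\cD_n$. Our main result provides one.

\begin{theorem}\label{pairs}
There are constants $c,C>0$ such that for all $n\geq 5$, the mixing time of the flip walk on $\cD_n$ is at least $cn^{3/2}$ and at most $n^C$.
\end{theorem}

The proof passes through a statement in which one of the triangulations is frozen. Let $F$ be a set of pairwise noncrossing diagonals of a convex polygon $P$, and let $\Omega(P,F)$ be the set of triangulations that use no member of $F$. The \emph{$F$-avoiding walk} stays put with probability $\frac12$. Otherwise it chooses a diagonal uniformly and flips it, unless the new diagonal is in $F$. When $F$ is a triangulation, the underlying graph was shown to be connected in \cite{black}.

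\begin{theorem}\label{frozen}
There is a constant $C$ such that for every $n\geq 4$ and every noncrossing set $F$ of diagonals of an $n$-gon, the $F$-avoiding walk has mixing time at most $n^C$.
\end{theorem}

Both theorems require control of $|\Omega(P,F)|$ for arbitrary $F$. When $F$ is a triangulation, this number is a vertex degree in the Kneser graph of triangulations \cite{kneser}. Asinowski and Regev found it when $F$ has two or three ears, and they asked about the general case \cite{AR}. We give a recursive formula for every $F$ and deduce a factorization. Let $z(P,F)$ be the probability that a uniformly random triangulation of $P$ avoids $F$. This probability can be exponentially small in the number of vertices.

\begin{theorem}\label{factor}
There is a constant $K$ with the following property. Let $F$ be a noncrossing set of diagonals of $P$, and let $\Delta$ be any triangle on the vertices of $P$. Let $P_1,P_2,P_3$ be the polygons cut off by the sides of $\Delta$, and let $F_i$ consist of the members of $F$ that are diagonals of $P_i$. Then
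\[
K^{-1}\leq \frac{z(P,F)}{z(P_1,F_1)\,z(P_2,F_2)\,z(P_3,F_3)}\leq K.
\]
\end{theorem}

The exponent that our proof gives in Theorem \ref{pairs} is large, and we do not determine the true order of the mixing time. For generating samples, we therefore add a direct method, which solves Liu's problem with no error in the distribution.

\begin{theorem}\label{sampler}
A uniformly random irreducible planar tanglegram of size $n$ can be generated in $O(n^{3/2}\log n)$ expected time. A uniformly random planar tanglegram of size $n$ can be generated in expected polynomial time.
\end{theorem}

Section \ref{prelim} fixes notation and collects known results. Section \ref{counting} contains the counting formula and the proof of Theorem \ref{factor}. In Section \ref{mixing}, we give a general criterion for rapid mixing and derive Theorems \ref{frozen} and \ref{pairs} from it. Theorem \ref{sampler} is proved in Section \ref{exact}, and Section \ref{future} lists open problems.

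\section{Preliminaries}\label{prelim}

In this section, we set up notation for triangulations, recall their connection with tanglegrams, and state the facts about Markov chains that we use. The letters $c$ and $C$ denote positive constants that may change from line to line. We write $x\asymp y$ if $cy\leq x\leq Cy$.

All polygons are convex, and we allow the $2$-gon, which has one triangulation. A \emph{chord} is a side or a diagonal, and a triangulation is identified with its set of diagonals. An $n$-gon has $\Cat_{n-2}$ triangulations, where $\Cat_k=\frac1{k+1}\binom{2k}{k}\asymp 4^k(k+1)^{-3/2}$. A \emph{flip} replaces a diagonal with the other diagonal of the quadrilateral around it. The set $F$ is always noncrossing, and we put
\[
Z(P,F)=|\Omega(P,F)|,\qquad z(P,F)=Z(P,F)/\Cat_{n-2}.
\]

The polygons $P_1,P_2,P_3$ in Theorem \ref{factor} are the \emph{parts} of $\Delta$. Their numbers of vertices satisfy $n_i\geq 2$ and $n_1+n_2+n_3=n+3$. A triangulation \emph{contains} $\Delta$ if $\Delta$ is one of its faces. We call $\Delta$ \emph{allowed} if none of its sides is in $F$. In that case, the members of $\Omega(P,F)$ containing $\Delta$ are in bijection with $\prod_i\Omega(P_i,F_i)$.

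\begin{lemma}\label{basic}
Let $F$ be a noncrossing set of diagonals of $P$.
\begin{enumerate}[label=(\alph*)]
\item If $d\in F$, then $Z(P,F)\geq\frac12 Z(P,F\setminus\{d\})$. In particular, $Z(P,F)>0$.
\item Any two members of $\Omega(P,F)$ are joined by flips within $\Omega(P,F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $T$ avoids $F\setminus\{d\}$ and contains $d$. Flipping $d$ produces a diagonal that crosses $d$ and so is not in $F$. This map into $\Omega(P,F)$ is injective, because the new diagonal is the only one crossing $d$. This proves (a).

For (b), extend $F$ to a triangulation and let $w$ be the tip of one of its ears. No member of $F$ has $w$ as an endpoint. Every triangulation other than the fan at $w$ has a flip that creates a diagonal at $w$. Repeating such flips leads to the fan without leaving $\Omega(P,F)$.
\end{proof}

Label the vertices of a polygon $0,1,\ldots,\ell$ in order and call $(0,\ell)$ the \emph{root side}. We view a chord $e=(a,b)$ with $a<b$ as an interval of length $|e|=b-a$. Triangulations correspond to plane binary trees with $\ell$ leaves, with a diagonal $(a,b)$ standing for the internal vertex above the leaves $a+1,\ldots,b$. Thus a pair of triangulations is a planar layout of size $\ell$, and its common diagonals are the leaf-matched pairs other than the roots \cite[Theorem 4]{RRW}. Let $p_\ell$ be the number of disjoint pairs of size $\ell\geq2$, so that $p_2,p_3,p_4=1,2,10$.

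Given any pair of size at least $2$, cut off everything below its maximal common diagonals. What remains is a disjoint pair, which we call the \emph{core}. A pair is determined by its core and by the pairs attached to the non-root sides of the core, and these can be chosen freely. As in \cite{RRW}, this gives
\begin{equation}\label{AJ}
A(x)=x+J(A(x)),\qquad\text{where}\quad A(x)=\sum_{\ell\geq1}\Cat_{\ell-1}^2x^\ell,\quad J(y)=\sum_{k\geq2}p_ky^k.
\end{equation}
We also use the following case of Liu's characterization.

\begin{theorem}\label{twolayouts}
\cite[Theorem 1.1]{liu}, \cite[Proposition 5]{RRW} An irreducible planar tanglegram has exactly two crossing-free orders of its leaves, and each is the reverse of the other.
\end{theorem}

The \emph{mixing time} of a Markov chain is the least $t$ such that, from every starting state, the distribution after $t$ steps is within $\frac14$ of the stationary distribution in total variation. For a positive probability measure $\rho$ on the vertices of a graph, define
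\[
\cE_\rho(f)=\sum_{\text{edges }xy}\min\{\rho(x),\rho(y)\}\,(f(x)-f(y))^2.
\]
Let $\tau(\rho)$ be the least $\tau\geq 0$ such that $\Var_\rho f\leq\tau\,\cE_\rho(f)$ for all $f$. The following facts are standard; see \cite[Chapters 7, 12, and 13]{LP}.

\begin{lemma}\label{markov}\hfill
\begin{enumerate}[label=(\alph*)]
\item On a Cartesian product of graphs, $\tau(\rho_1\otimes\rho_2\otimes\rho_3)\leq\max_i\tau(\rho_i)$.
\item If $K^{-1}\leq\rho/\rho'\leq K$ everywhere, then $\tau(\rho)\leq K^2\tau(\rho')$.
\item Suppose a symmetric chain on $N$ states has all eigenvalues but the largest in $[-1+\eta,1-\eta]$. Then its mixing time is at most $\lceil\eta^{-1}\log(4N)\rceil$.
\item Let $X_0,X_1$ be consecutive states of a stationary chain, and let $E$ be a set of states. Then the mixing time is at least $\min\{\Pr[X_0\in E],\Pr[X_0\notin E]\}/(4\Pr[X_0\in E,\,X_1\notin E])$.
\end{enumerate}
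\end{lemma}

\section{Triangulations that avoid noncrossing diagonals}\label{counting}

In this section, we express $Z(P,F)$ through convolutions of symmetric unimodal distributions. We then estimate the expression, prove Theorem \ref{factor}, and find the order of $p_\ell$. Throughout, $P$ has vertices $0,\ldots,\ell$ with $\ell\geq2$, and $e_0=(0,\ell)$.

\subsection{An exact formula}

Our starting point is inclusion--exclusion, as in \cite{AR}, organized multiplicatively in the manner of Bacher's triangulation polynomials \cite{bacher}. What makes estimates possible is that the alternating sums can be arranged to be probability distributions.

A \emph{bell} is a finitely supported probability distribution $u$ on $\mathbb Z$ with $u(x)=u(-x)$ and $u(0)\geq u(1)\geq\cdots$. Bells are exactly the finite mixtures of the uniform distributions on the sets $\{-j,\ldots,j\}$. The weight of $j=0$ in the mixture is
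\[
\lambda(u)=u(0)-u(1),
\]
and we extend $\lambda$ linearly. The convolution of two such uniform distributions is a bell, so bells are closed under convolution. Let $\delta$ be the point mass at $0$, and let $\beta$ be the bell with masses $\frac14,\frac12,\frac14$ at $-1,0,1$.

\begin{definition}\label{bells}
Let $e\in F\cup\{e_0\}$. The \emph{children} of $e$ are the maximal members of $F$ properly contained in $e$, together with the sides $(j,j+1)\subset e$ that lie in none of these. The children $e_1,\ldots,e_k$ tile $e$, and their number $k=k_e$ is at least $2$. Put $v_{(j,j+1)}=\delta$, and define recursively
\[
u_e=\beta^{*(k-1)}*v_{e_1}*\cdots*v_{e_k},\qquad \varepsilon_e=\lambda(u_e),\qquad v_e=\frac{u_e-\varepsilon_e\delta}{1-\varepsilon_e}.
\]
Finally, let $\Gamma(P,F)=\prod_{d\in F}(1-\varepsilon_d)$. For the $2$-gon, let $\Gamma=1$.
\end{definition}

By induction, $u_e$ is a bell. It has $\beta$ as a factor, so $0\leq\varepsilon_e\leq u_e(0)\leq\frac12$. Hence $v_e$ is a bell with $\lambda(v_e)=0$. Note that $\varepsilon_e$ depends only on $e$ and the members of $F$ properly contained in $e$.

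\begin{lemma}\label{formula}
We have $Z(P,F)=4^{\ell-1}\,\varepsilon_{e_0}\,\Gamma(P,F)$.
\end{lemma}

\begin{proof}
For $e\in F\cup\{e_0\}$, put
\[
U_e=4^{|e|-1}\prod_{d\in F,\ d\subsetneq e}(1-\varepsilon_d)\cdot u_e,\qquad V_e=U_e-\lambda(U_e)\delta,
\]
and put $V_{(j,j+1)}=\delta$. Definition \ref{bells} becomes
\begin{equation}\label{UV}
U_e=(4\beta)^{*(k-1)}*V_{e_1}*\cdots*V_{e_k}.
\end{equation}
We show that $Z(P,F)=\lambda(U_{e_0})$ by induction on $|F|$. If $F=\emptyset$, then $\lambda(U_{e_0})=\binom{2\ell-2}{\ell-1}-\binom{2\ell-2}{\ell}=\Cat_{\ell-1}$.

Otherwise some child $d$ of $e_0$ is in $F$. Substitute $V_d=U_d-\lambda(U_d)\delta$ in (\ref{UV}) for $e=e_0$, and apply $\lambda$. The first term is the expression for $F\setminus\{d\}$, so it equals $Z(P,F\setminus\{d\})$. The second term is $\lambda(U_d)$ times the expression for the polygon left after cutting off the part below $d$. By induction, this product counts the members of $\Omega(P,F\setminus\{d\})$ that contain $d$. The difference is $Z(P,F)$.
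\end{proof}

\begin{example}
Let $\ell=5$ and $F=\{(0,2),(2,4),(0,4)\}$. For $d=(0,2)$ and $d=(2,4)$, we get $\varepsilon_d=\frac14$ and $v_d=\frac13(1,1,1)$. Then $u_{(0,4)}=\frac1{36}(1,4,8,10,8,4,1)$, so $\varepsilon_{(0,4)}=\frac1{18}$ and $v_{(0,4)}=\frac1{34}(1,4,8,8,8,4,1)$. One more convolution with $\beta$ gives $\varepsilon_{e_0}=\frac1{34}$. Hence $Z(P,F)=4^4\cdot\frac1{34}\cdot(\frac34)^2\cdot\frac{17}{18}=4$, which agrees with the inclusion--exclusion count $14-15+6-1$.
\end{example}

\subsection{Estimates and the factorization}

A \emph{chain} is a subset of $F\cup\{e_0\}$ that is totally ordered by inclusion. Part (b) of the next lemma is the key point: forbidding a whole chain costs at most a factor of $2$ in $\Gamma$, however long the chain is. We write $\sigma^2$ for the variance of a bell.

\begin{lemma}\label{threebounds}
Let $e\in F\cup\{e_0\}$.
\begin{enumerate}[label=(\alph*)]
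\item We have $v_e(0)\leq u_e(0)\leq|e|^{-1/2}$.
\item If $e$ is the smallest member of a chain $\mathcal C$, then $\prod_{d\in\mathcal C}(1-\varepsilon_d)\geq 1-u_e(0)\geq\max\{\frac12,\,1-|e|^{-1/2}\}$.
\item We have $\sigma^2(u_e)\leq\sigma^2(v_e)\leq|e|-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we use Birnbaum's peakedness order \cite{birnbaum}. Write $u\preceq u'$ if $u$ gives at most as much mass as $u'$ to every set $I=\{-j,\ldots,j\}$. Convolving both sides with a bell $w$ preserves this relation. Indeed, the mass of $I$ under $u*w$ is $\sum_xu(x)(w*1_I)(x)$, and $w*1_I$ is a nonnegative combination of indicators of symmetric intervals. Also $v_e\preceq u_e$, since $u_e$ is a mixture of $v_e$ and $\delta$. By induction, $v_e\preceq u_e\preceq\beta^{*(|e|-1)}$. Now use $\beta^{*k}(0)=4^{-k}\binom{2k}k\leq(k+1)^{-1/2}$.

For (b), adding members to $\mathcal C$ can only decrease the product, so we may assume that each member is a child of the next. If $d$ is a child of $d'$, then $u_{d'}(0)\leq v_d(0)$, because convolution does not increase the largest mass. Therefore
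\[
1-u_{d'}(0)\geq 1-v_d(0)=\frac{1-u_d(0)}{1-\varepsilon_d}.
\]
Iterating up to the largest member $d^*$ of $\mathcal C$ gives $1\geq1-v_{d^*}(0)\geq(1-u_e(0))/\prod_{d\in\mathcal C}(1-\varepsilon_d)$.

For (c), variances add under convolution, $\sigma^2(\beta)=\frac12$, and $\sigma^2(v_e)=\sigma^2(u_e)/(1-\varepsilon_e)$. Letting $d$ and $d'$ range over $F\cup\{e_0\}$, we unfold the recursion and apply (b):
\[
\sigma^2(v_e)=\sum_{d\subseteq e}\frac{k_d-1}{2}\prod_{d\subseteq d'\subseteq e}(1-\varepsilon_{d'})^{-1}\leq\sum_{d\subseteq e}(k_d-1)=|e|-1.\qedhere
\]
\end{proof}

\begin{lemma}\label{short}
If every member of $F$ has length at most $m=\ell^{3/4}$, then $\varepsilon_{e_0}\asymp\ell^{-3/2}$. Consequently, $z(P,F)\asymp\Gamma(P,F)$.
\end{lemma}

\begin{proof}
Lemmas \ref{basic} and \ref{formula} show that $\varepsilon_{e_0}>0$, so we may assume that $\ell$ is large. For a bell $u$ and $0\leq\theta\leq\pi$, let $\widehat u(\theta)=\sum_xu(x)\cos(x\theta)$. Then
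\begin{equation}\label{fourier}
\varepsilon_{e_0}=\frac1\pi\int_0^\pi\widehat u_{e_0}(\theta)(1-\cos\theta)\,d\theta.
\end{equation}

The uniform bell on an odd number $r\geq3$ of points has transform $\sin(r\theta/2)/(r\sin(\theta/2))$. If $r\theta\geq2\pi$, its absolute value is at most $\pi/(r\theta)\leq\frac12$. If $r\theta\leq2\pi$, it lies in $[0,1-cr^2\theta^2]$, since $\cos y\leq1-2y^2/\pi^2$ for $|y|\leq\pi$. For $d\in F$, the bell $v_d$ is a mixture of such bells, and the mean of $1/r$ in this mixture is $v_d(0)\leq|d|^{-1/2}$. At least half of the weight is therefore on values $r\geq\frac12|d|^{1/2}$. It follows that
\[
|\widehat v_d(\theta)|\leq\exp(-c\min\{1,|d|\theta^2\})\leq\exp(-c|d|\min\{\theta^2,1/m\}).
\]
Moreover, $0\leq\widehat\beta(\theta)=\cos^2(\theta/2)\leq e^{-\theta^2/4}$. If $e_0$ has $k$ children, then at most $k\leq2(k-1)$ of them are sides. Multiplying over all factors of $u_{e_0}$ gives
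\[
|\widehat u_{e_0}(\theta)|\leq\exp(-c\ell\min\{\theta^2,1/m\}).
\]
Thus the range $\theta\geq m^{-1/2}$ contributes $O(\exp(-c\ell^{1/4}))$ to (\ref{fourier}), and the remaining range contributes $O(\ell^{-3/2})$.

For the lower bound, every bell satisfies $\widehat u(\theta)\geq1-\theta^2\sigma^2(u)/2$. By Lemma \ref{threebounds}(c), all factors of $\widehat u_{e_0}$ are nonnegative for $\theta\leq m^{-1/2}$, and $\widehat u_{e_0}(\theta)\geq\frac12$ for $\theta\leq\ell^{-1/2}$. Hence the range $\theta\leq m^{-1/2}$ contributes at least $c\ell^{-3/2}$. The last claim follows from Lemma \ref{formula}.
\end{proof}

We now remove the restriction on lengths.

\begin{theorem}\label{gamma}
For every polygon $P$ and noncrossing set $F$, we have $z(P,F)\asymp\Gamma(P,F)$, with absolute constants.
\end{theorem}

\begin{proof}
Both sides are positive, so we may assume that $\ell$ is large. Call a member of $F$ \emph{long} if its length exceeds $m=\ell^{3/4}$, and let $F^\circ$ consist of the other members. The numbers $\varepsilon_d$ for $d\in F^\circ$ are the same for $F^\circ$ as for $F$.

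The minimal long members have disjoint interiors, so there are at most $\ell/m$ of them. Hence the long members are covered by at most $\ell/m$ chains of long members. Lemma \ref{threebounds}(b) gives
\[
\Gamma(P,F^\circ)\geq\Gamma(P,F)\geq(1-\ell m^{-3/2})\,\Gamma(P,F^\circ)=(1-\ell^{-1/8})\,\Gamma(P,F^\circ).
\]
By Lemma \ref{short}, $z(P,F^\circ)\asymp\Gamma(P,F^\circ)\asymp\Gamma(P,F)$. Since $z(P,F)\leq z(P,F^\circ)$, the upper bound holds for all $P$ and $F$.

It remains to prove that $Z(P,F)\geq cZ(P,F^\circ)$. Let $T$ be uniform in $\Omega(P,F^\circ)$, and let $d$ be long. Cutting along $d$ divides $F^\circ$ between two polygons, and their values of $\Gamma$ have product $\Gamma(P,F^\circ)$. Apply the upper bound to both polygons and Lemma \ref{short} to $(P,F^\circ)$. We obtain
\[
\Pr[d\in T]\leq C\,\frac{\Cat_{|d|-1}\Cat_{\ell-|d|}}{\Cat_{\ell-1}}\leq C\min\{|d|,\ell-|d|\}^{-3/2}.
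\]
Members of a chain have distinct lengths. So the sum of these probabilities over long $d$ with $|d|\leq\ell/2$ is $O((\ell/m)\,m^{-1/2})=O(\ell^{-1/8})$. The members with $|d|>\ell/2$ form one chain, and those among them with $|d|\leq\ell-R$ contribute $O(R^{-1/2})$.

Fix a large constant $R$. For large $\ell$, at least half of $\Omega(P,F^\circ)$ then avoids every member of $F$ of length at most $\ell-R$. Fewer than $R$ members of $F$ remain, and Lemma \ref{basic}(a) yields $Z(P,F)\geq2^{-R-1}Z(P,F^\circ)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
First suppose that $\Delta$ shares a side with $P$. Label the vertices so that $\Delta=\{0,b,\ell\}$. A member of $F$ outside $F_1\cup F_2\cup F_3$ equals $(0,b)$, equals $(b,\ell)$, or has $b$ in its interior. Those of the last kind form a chain. By Lemma \ref{threebounds}(b),
\[
\frac18\leq\frac{\Gamma(P,F)}{\prod_i\Gamma(P_i,F_i)}\leq1,
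\]
and Theorem \ref{gamma} finishes this case.

Otherwise let $\Delta=\{0,a,b\}$ with $0<a<b<\ell$. Write $z[\,\cdot\,]$ for the value of $z$ on the polygon with the listed vertices, with $F$ restricted to its diagonals. Three applications of the first case give
\[
z[0,\ldots,\ell]\asymp z[0,\ldots,b]\,z[b,\ldots,\ell],\qquad
z[0,\ldots,b]\asymp z[0,\ldots,a]\,z[a,\ldots,b],\qquad
z[b,\ldots,\ell,0]\asymp z[b,\ldots,\ell].
\]
Together these prove the theorem.
\end{proof}

\subsection{The number of disjoint pairs}

Let $\alpha=A(1/16)$, and let $W_\ell=\sum_Sz(P,S)$, where $S$ ranges over the triangulations of $P$. Thus $W_1=1$ and $W_\ell=p_\ell/\Cat_{\ell-1}$ for $\ell\geq 2$. The asymptotics of planar tanglegrams were obtained by singularity analysis in \cite{RRW}. The estimate we need has a short proof from Theorem \ref{gamma}, which we include.

\begin{lemma}\label{number}
We have $W_\ell\asymp(4\alpha)^{-\ell}\ell^{-3/2}$ and $p_\ell\asymp\alpha^{-\ell}\ell^{-3}$.
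\end{lemma}

\begin{proof}
Since $\Cat_{\ell-1}^216^{-\ell}\asymp\ell^{-3}$, both $A$ and $A'$ are finite at $1/16$. Letting $x$ increase to $1/16$ in (\ref{AJ}) and in its derivative gives
\[
\alpha-J(\alpha)=1/16,\qquad J'(\alpha)=1-1/A'(1/16)<1.
\]

Put $G_1=1$ and $G_\ell=\sum_S\Gamma(P,S)(1-\varepsilon_{e_0})$ for $\ell\geq2$, where $\varepsilon_{e_0}$ is computed with $F=S$. Theorem \ref{gamma} shows that $G_\ell\asymp W_\ell$. Splitting $S$ at the triangle on the root side and using Lemma \ref{formula}, we get
\[
G_\ell=\sum_{k=1}^{\ell-1}G_kG_{\ell-k}-4^{1-\ell}p_\ell\qquad(\ell\geq2).
\]
Hence $g(s)=\sum_\ell G_\ell(4\alpha s)^\ell$ satisfies $g-g^2=4(\alpha s-J(\alpha s))$. This can be rewritten as
\[
1-2g(s)=4\sqrt\alpha\,\sqrt{1-s}\,\sqrt{1-R(s)},\qquad R(s)=\frac{J(\alpha)-J(\alpha s)}{\alpha(1-s)}.
\]
The series $R$ has coefficients $r_j=\alpha^{-1}\sum_{k>j}p_k\alpha^k\geq0$, and $R(1)=J'(\alpha)<1$.

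Give each pair of size $N$ the weight $16^{-N}$. Then $p_k\alpha^k$ is the total weight of the pairs whose core has size $k$. These pairs have size at least $k$, so $r_j=O(j^{-2})$. In a composition of $j$ into $i$ parts, some part is at least $j/i$, so $[s^j]R^i=O(i^3R(1)^{i-1}j^{-2})$. The binomial series now shows that $\sqrt{1-R(s)}$ has coefficients $O(j^{-2})$, with sum $\sqrt{1-R(1)}>0$.

The coefficients of $\sqrt{1-s}$ are asymptotic to $-j^{-3/2}/(2\sqrt\pi)$. Splitting the convolution of the two sequences at its midpoint, we find $G_\ell(4\alpha)^\ell\sim c\ell^{-3/2}$. Both claims follow.
\end{proof}

\section{Mixing times}\label{mixing}

In this section, we prove a criterion for polynomial mixing of flips under a general measure. We apply it twice: once to one triangulation when the other is frozen, and once to the marginal distribution of the other.

\subsection{A criterion for rapid mixing}

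Conditioning on a central triangle and recursing into its parts is also the strategy of \cite{EF}. A constant loss at each scale is familiar from block dynamics for spin systems \cite{martinelli}. The argument below needs probabilities only up to constant factors, which is what Theorem \ref{factor} supplies.

\begin{definition}\label{regular}
A \emph{model} is a triple $(P,F,\rho)$, where $\rho$ is a positive probability measure on $\Omega(P,F)$, viewed as a graph under flips. Write $\rho(\Delta)$ for the probability of containing $\Delta$. A family of models is \emph{$K$-regular} if the following hold for each member with $n\geq3$ vertices and each allowed triangle $\Delta$.
\begin{enumerate}[label=(R\arabic*)]
\item We have $\rho(\Delta)\geq K^{-1}n^{-3}$.
\item The family has members $(P_i,F_i,\rho_i)$ on the parts of $\Delta$ such that the ratio of $\rho(\,\cdot\mid\Delta)$ to $\rho_1\otimes\rho_2\otimes\rho_3$ is everywhere between $K^{-1}$ and $K$.
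\end{enumerate}
\end{definition}

\begin{theorem}\label{criterion}
For every $K\geq1$ there is a constant $C$ such that each member of a $K$-regular family with $n$ vertices satisfies $\tau(\rho)\leq n^C$.
\end{theorem}

\begin{proof}
Constants in this proof may depend on $K$. Let $\tau_n$ be the supremum of $\tau(\rho)$ over members with at most $n$ vertices. By induction from (R1) and (R2), every state has probability at least $(K^2n^3)^{-(n-2)}$. With Lemma \ref{basic}(b), this bounds $\tau_n$ in terms of $n$ and $K$. It therefore suffices to prove, for large $n$, that
\begin{equation}\label{recursion}
\tau(\rho)\leq C\,\tau_{n'},\qquad n'=n-\lfloor n/12\rfloor.
\end{equation}

Divide the vertices into twelve consecutive arcs $A_1,\ldots,A_{12}$, each with at least $\lfloor n/12\rfloor$ vertices. For $1\leq j\leq4$, call $A_{3j-2}\cup A_{3j-1}\cup A_{3j}$ the $j$th \emph{sector}, and let $\cS_j$ be the set of allowed triangles with one vertex in each of these three arcs. At most $n^2$ triangles have a side in $F$, so $|\cS_j|\geq cn^3$. Let $\cS_0$ be the set of allowed triangles with one vertex in each of $A_1\cup\cdots\cup A_4$, $A_5\cup\cdots\cup A_8$, and $A_9\cup\cdots\cup A_{12}$.

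If $\Delta\in\cS_j$ with $0\leq j\leq4$, then each part of $\Delta$ misses one of the three arcs defining $\cS_j$. So each part has at most $n'$ vertices, and no triangulation contains two members of $\cS_j$. By Sperner's lemma, every state contains a member of $\cS_0$.

Fix a function $f$, let $m(\Delta)=\EE[f\mid\Delta]$, and put
\[
V=\sum_{j=0}^4\sum_{\Delta\in\cS_j}\rho(\Delta)\Var(f\mid\Delta).
\]
By (R2) and Lemma \ref{markov}(a,b), the term for $\Delta$ is at most $K^2\tau_{n'}$ times the portion of $\cE_\rho(f)$ that comes from flips between states containing $\Delta$. For each $j$ these portions are disjoint, so $V\leq5K^2\tau_{n'}\cE_\rho(f)$. To obtain (\ref{recursion}), we will show that $\Var_\rho f\leq CV$.

Write $\rho(\Delta,\Delta')$ for the probability of containing both triangles. On this event, use the inequality $(m(\Delta)-m(\Delta'))^2\leq2(f-m(\Delta))^2+2(f-m(\Delta'))^2$. A state contains at most one member of each family, so for $i\neq j$ we get
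\begin{equation}\label{twotriangles}
\sum_{\Delta\in\cS_i}\sum_{\Delta'\in\cS_j}\rho(\Delta,\Delta')\,(m(\Delta)-m(\Delta'))^2\leq2V.
\end{equation}

Let $\overline m_j$ be the unweighted average of $m$ over $\cS_j$, for $1\leq j\leq4$. Suppose an allowed triangle $\Delta$ has no vertex in the $j$th sector. Then that sector lies in one part of $\Delta$. By (R2), and (R1) for that part, $\rho(\Delta,\Delta')\geq K^{-2}n^{-3}\rho(\Delta)$ for all $\Delta'\in\cS_j$. Since $|\cS_j|\geq cn^3$, convexity gives
\begin{equation}\label{onetriangle}
\rho(\Delta)\,(m(\Delta)-\overline m_j)^2\leq C\sum_{\Delta'\in\cS_j}\rho(\Delta,\Delta')\,(m(\Delta)-m(\Delta'))^2.
\end{equation}

We use this in two ways. First, it applies to all $\Delta\in\cS_i$ when $i\geq1$ and $i\neq j$. These triangles have $\rho(\Delta)\geq c/|\cS_i|$ by (R1), so (\ref{twotriangles}) and convexity give $(\overline m_i-\overline m_j)^2\leq CV$. Second, each $\Delta\in\cS_0$ misses one of the four sectors, say sector $j(\Delta)$. So (\ref{twotriangles}) and (\ref{onetriangle}) give
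\[
\sum_{\Delta\in\cS_0}\rho(\Delta)\,(m(\Delta)-\overline m_{j(\Delta)})^2\leq CV.
\]
Finally, on the states containing a given $\Delta\in\cS_0$, write
\[
f-\overline m_1=(f-m(\Delta))+(m(\Delta)-\overline m_{j(\Delta)})+(\overline m_{j(\Delta)}-\overline m_1).
\]
Each of the three terms has mean square at most $CV$. Hence $\Var_\rho f\leq\EE(f-\overline m_1)^2\leq CV$.
\end{proof}

\subsection{Two regular families}

Let $\rho_F$ be the uniform measure on $\Omega(P,F)$. Let $\nu$ be the distribution of $S$ when $(S,T)$ is a uniformly random disjoint pair, so $\nu(S)=z(P,S)/W_{n-1}$.

\begin{lemma}\label{families}
The family of all models $(P,F,\rho_F)$ and the family of all models $(P,\emptyset,\nu)$ are both $K$-regular for an absolute constant $K$. In both families, an allowed triangle whose parts have $n_1,n_2,n_3$ vertices has probability
\begin{equation}\label{triangleprob}
\asymp\left(\frac{n}{n_1n_2n_3}\right)^{3/2}.
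\end{equation}
\end{lemma}

\begin{proof}
For $\rho_F$, the conditional measure given $\Delta$ is exactly the product of the uniform measures on the parts. Also,
\[
\rho_F(\Delta)=\frac{\prod_iz(P_i,F_i)}{z(P,F)}\cdot\frac{\prod_i\Cat_{n_i-2}}{\Cat_{n-2}},
\]
so (\ref{triangleprob}) follows from Theorem \ref{factor}.

For $\nu$, suppose $S$ contains $\Delta$ and restricts to $S_1,S_2,S_3$ on the parts. Theorem \ref{factor} with $F=S$ gives $z(P,S)\asymp\prod_iz(P_i,S_i)$, which implies (R2). Summing over $S$ gives $\nu(\Delta)\asymp\prod_iW_{n_i-1}/W_{n-1}$, and (\ref{triangleprob}) follows from Lemma \ref{number}. In both cases, (\ref{triangleprob}) implies (R1), because $n_i\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frozen}]
By Theorem \ref{criterion} and Lemma \ref{families}, $\tau(\rho_F)\leq n^C$. The eigenvalues of the walk are nonnegative, and its spectral gap is at least $1/(2(n-3)n^C)$. There are at most $4^n$ states, so Lemma \ref{markov}(c) applies.
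\end{proof}

\subsection{The flip walk on disjoint pairs}

For $n\geq5$, the graph $\cD_n$ is simple, connected, and $2(n-3)$-regular, and the flip walk converges to the uniform distribution \cite[Theorems 1.2 and 1.3]{black}. In Theorem \ref{pairs}, we may therefore assume that $n$ is large. Let $\rho$ be the uniform measure on $\cD_n$. The next proof follows the projection and restriction method of \cite{JSTV}.

\begin{lemma}\label{gap}
We have $\tau(\rho)\leq n^C$.
\end{lemma}

\begin{proof}
Fix $f$, and let $g(S)$ and $h(S)$ be the mean and variance of $f(S,T)$ over $T\in\Omega(P,S)$. Put $H=\sum_S\nu(S)h(S)$, so that $\Var_\rho f=H+\Var_\nu g$. Every flip within $\Omega(P,S)$ is an edge of $\cD_n$. Theorem \ref{criterion} and Lemma \ref{families} thus give
\[
H\leq n^C\cE_\rho(f),\qquad \Var_\nu g\leq n^C\cE_\nu(g).
\]
It remains to bound $\cE_\nu(g)$.

Suppose $S'$ comes from $S$ by flipping $d$ to $d'$. This move of $\cD_n$ takes $(S,T)$ to $(S',\varphi(T))$, where $\varphi(T)=T$ if $d'\notin T$, and otherwise $\varphi(T)$ is $T$ with $d'$ flipped. The map $\varphi:\Omega(P,S)\to\Omega(P,S')$ is at most two-to-one. Now $g(S)-g(S')$ is the average over $T\in\Omega(P,S)$ of
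\[
[f(S,T)-f(S',\varphi(T))]+[f(S',\varphi(T))-g(S')].
\]
By convexity,
\[
\nu(S)\,(g(S)-g(S'))^2\leq\frac2{|\cD_n|}\sum_{T\in\Omega(P,S)}(f(S,T)-f(S',\varphi(T)))^2+4\nu(S')h(S').
\]
Sum this over the unordered pairs $\{S,S'\}$, choosing one order for each. No edge of $\cD_n$ is used twice, so $\cE_\nu(g)\leq2\cE_\rho(f)+4nH$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{pairs}]
Lemma \ref{gap} shows that the second eigenvalue is at most $1-n^{-C}$. The flip walk is not lazy, so we must also bound its smallest eigenvalue $-1+\eta$. Let $f$ be a corresponding eigenfunction with $\EE f^2=1$. For consecutive stationary states $X_0,X_1$,
\begin{equation}\label{plus}
\EE(f(X_0)+f(X_1))^2=2\eta.
\end{equation}
Since $\bigl||x|-|y|\bigr|\leq|x+y|$, Lemma \ref{gap} implies $\Var_\rho|f|\leq n^C\eta$.

Let $B$ be the set of states that lie on a $5$-cycle of $\cD_n$. A triangulated polygon is $3$-colorable, so for $n\geq15$ each $S$ has five pairwise nonadjacent vertices. Fix a triangulation of the pentagon on these vertices. If $T$ contains its three triangles, then flips inside the pentagon give a $5$-cycle through $(S,T)$. Three applications of (R1) and (R2) for $\rho_S$ show that $\rho(B)\geq cn^{-9}$.

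For $x\in B$, the number $2f(x)$ is an alternating sum of the five quantities $f(y)+f(y')$ over the edges $yy'$ of a $5$-cycle through $x$. Each edge is used by $O(n^2)$ states $x$, so (\ref{plus}) gives $\EE[f^21_B]\leq n^C\eta$. Therefore
\[
\rho(B)\,(\EE|f|)^2\leq2\,\EE[f^21_B]+2\Var_\rho|f|\leq n^C\eta.
\]
We conclude that $1=(\EE|f|)^2+\Var_\rho|f|\leq n^C\eta$. Lemma \ref{markov}(c) with $N\leq16^n$ completes the proof.
\end{proof}

The lower bound adapts the bottleneck argument of \cite{MRS}.

\begin{proof}[Proof of the lower bound in Theorem \ref{pairs}]
Divide the vertices into four consecutive arcs $A_1,\ldots,A_4$, each with at least $\lfloor n/4\rfloor$ vertices. Let $E$ be the set of pairs $(S,T)$ in which $S$ has a diagonal from $A_1$ to $A_3$. There are at least $cn^3$ triangles with one vertex in each of $A_1,A_2,A_3$. They are mutually exclusive and each forces $E$, so $\rho(E)\geq c$ by (R1). Using $A_2,A_3,A_4$ instead gives $1-\rho(E)\geq c$.

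A move flips at most one diagonal of $S$. It can leave $E$ only if $S$ has a unique diagonal from $A_1$ to $A_3$. In that case at most two of the $2(n-3)$ moves flip this diagonal, and the quadrilateral around it has one vertex in each arc.

Consider such a quadrilateral, and let $g_1,\ldots,g_4$ be the numbers of sides of $P$ between its consecutive vertices. By (R2) and two applications of (\ref{triangleprob}), it occurs in $S$ with probability $O(n^{3/2}(g_1g_2g_3g_4)^{-3/2})$. Two consecutive gaps have sum at least $\lfloor n/4\rfloor$, so two opposite gaps are both at least $cn$. For each of the other two gaps, at most $g$ choices of its endpoints give the value $g$. The total probability is therefore
\[
O\Bigl(n^{3/2}\cdot n^{-3}\cdot\Bigl(\sum_{g\leq n}g^{-1/2}\Bigr)^2\Bigr)=O(n^{-1/2}).
\]
Thus $\Pr[X_0\in E,\,X_1\notin E]=O(n^{-3/2})$, and Lemma \ref{markov}(d) applies.
\end{proof}

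\section{Exact sampling}\label{exact}

In this section, we prove Theorem \ref{sampler}. To obtain a disjoint pair, we extract the core of a larger unconstrained pair. Schaeffer introduced this technique for planar maps \cite{schaeffer}; see also \cite{BFSS}. Arithmetic on $O(\log n)$-bit integers, including drawing a uniform one from a given range, is counted as one step.

Let $\xi$ be a random variable with $\Pr[\xi=j]=\Cat_{j-1}^216^{-j}/\alpha\asymp j^{-3}$ for $j\geq1$. Its mean is the absolute constant $\mu=A'(1/16)/(16\alpha)\approx1.165$.

\begin{algorithm}[\algname{DisjointPair}]
The input is a size $k\geq2$.
\begin{enumerate}
\item Choose $N$ uniformly among the integers with $N\geq k$ and $|N-\mu k|\leq1+\sqrt k\log k$.
\item Generate two independent uniform plane binary trees with $N$ leaves, and find the core of the pair.
\item If the core has size $k$, return it. Otherwise go back to Step 1.
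\end{enumerate}
\end{algorithm}

\begin{lemma}\label{disjointsampler}
\algname{DisjointPair} returns a uniformly random disjoint pair of size $k$ in $O(k^{3/2}\log k)$ expected time.
\end{lemma}

\begin{proof}
Each disjoint pair of size $k$ is the core of exactly $[x^N]A(x)^k$ pairs of size $N$. This number is positive and does not depend on the pair, so the output is uniform.

A round takes $O(k)$ time. The trees are generated by R\'emy's algorithm \cite{remy}, and the maximal common diagonals are found by radix sorting and one scan. Let $\Sigma$ be a sum of $k$ independent copies of $\xi$. Since $N\asymp k$, Lemma \ref{number} shows that the probability of success given $N$ is
\[
\frac{p_k\,[x^N]A(x)^k}{\Cat_{N-1}^2}=\frac{p_k\alpha^k}{\Cat_{N-1}^216^{-N}}\Pr[\Sigma=N]\asymp\Pr[\Sigma=N].
\]
With probability $1-O(1/k)$, no summand of $\Sigma$ exceeds $k$. The variable $\min\{\xi,k\}$ has mean $\mu-O(1/k)$ and variance $O(\log k)$. By Chebyshev's inequality, $\Sigma$ lies in the range of Step 1 with probability tending to $1$. Each round therefore succeeds with probability at least $c/(\sqrt k\log k)$.
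\end{proof}

The passage to all planar tanglegrams uses the decomposition of \cite{RRW} and is essentially the reduction of \cite{black}. We include it for completeness.

\begin{proof}[Proof of Theorem \ref{sampler}]
For $k\geq3$, a disjoint pair is not equal to its mirror image. Otherwise both trees would split evenly at the root, giving a common diagonal. By Theorem \ref{twolayouts}, each irreducible planar tanglegram of size $k\geq3$ then comes from exactly two disjoint pairs. Lemma \ref{disjointsampler} proves the first claim.

For the second claim, define a \emph{description} of size $n\geq2$ to be one of the following:
\begin{itemize}
\item a disjoint pair of size $k\geq2$ and a list of $k$ planar tanglegrams of total size $n$, which are substituted in order for its matched pairs of leaves, or
\item a planar tanglegram of size $n/2$, which is substituted for both matched pairs of leaves in the tanglegram of size $2$.
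\end{itemize}
Every planar tanglegram of size $n$ has exactly two descriptions. To see this, contract its maximal non-root leaf-matched pairs to get an irreducible tanglegram of some size $k$. The two leaf orders of Theorem \ref{twolayouts} give all descriptions of the first kind. They coincide exactly when $k=2$ and the two substituted tanglegrams are equal, which is exactly when there is a description of the second kind. So the number $t_n$ of planar tanglegrams satisfies $t_1=1$ and
\[
2t_n=t_{n/2}+\sum_{k=2}^np_k\sum_{n_1+\cdots+n_k=n}t_{n_1}\cdots t_{n_k},
\]
where $t_{n/2}=0$ for odd $n$.

From (\ref{AJ}) and this recurrence, we compute $p_k$, $t_k$, and $[x^m](\sum_it_ix^i)^k$ for all $k,m\leq n$ in polynomial time. These integers have $O(n)$ bits. Using the tables, choose one of the terms on the right with probability proportional to its value, selecting $k,n_1,n_2,\ldots$ one at a time. Obtain the disjoint pair from \algname{DisjointPair}, and generate the smaller tanglegrams recursively and independently. By induction, the description is uniform, and hence so is the tanglegram. The recursion makes fewer than $2n$ calls, so the expected time is polynomial.
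\end{proof}

\section{Future work}\label{future}

The exponent in Theorem \ref{criterion} depends on the constants in (R1) and (R2), so our method does not identify the order of the mixing time. However, (\ref{triangleprob}) shows that allowed triangles have the same probabilities as in an unconstrained triangulation, up to constant factors. This suggests the following question.

\begin{problem*}
Does the flip walk on $\cD_n$ have the same mixing time as the classical flip walk on triangulations, up to a factor $n^{o(1)}$?
\end{problem*}

Our counting formula uses the fact that the forbidden diagonals are nested or disjoint as intervals. It does not apply once they cross.

\begin{problem*}
For which sets of forbidden diagonals, with crossings permitted, does the conclusion of Theorem \ref{factor} hold?
\end{problem*}

Finally, \algname{DisjointPair} rejects almost all of its rounds only because the core has slightly the wrong size.

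\begin{problem*}
Generate a uniformly random planar tanglegram of size exactly $n$ in $O(n)$ expected time.
\end{problem*}

\begin{thebibliography}{99}

\bibitem{AFST} V.~L. Alev, D. Frishberg, M. Sarantis, and P. Tetali. Faster mixing for triangulations via transport flows. arXiv:2605.02067, 2026.

\bibitem{AR} A. Asinowski and A. Regev. Triangulations with few ears: symmetry classes and disjointness. arXiv:1309.0743, 2013.

\bibitem{bacher} R. Bacher. Counting triangulations of configurations. arXiv:math/0310206, 2003.

\bibitem{BFSS} C. Banderier, P. Flajolet, G. Schaeffer, and M. Soria. Random maps, coalescing saddles, singularity analysis, and Airy phenomena. \emph{Random Structures Algorithms} 19 (2001), 194--246.

\bibitem{count} S.~C. Billey, M. Konvalinka, and F.~A. Matsen IV. On the enumeration of tanglegrams and tangled chains. \emph{J. Combin. Theory Ser. A} 146 (2017), 239--263.

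\bibitem{birnbaum} Z.~W. Birnbaum. On random variables with comparable peakedness. \emph{Ann. Math. Statist.} 19 (1948), 76--81.

\bibitem{black} A.~E. Black, K. Liu, A. McDonough, G. Nelson, M.~C. Wigal, M. Yin, and Y. Yoo. Sampling planar tanglegrams and pairs of disjoint triangulations. arXiv:2304.05318, 2023.

\bibitem{kura} \'E. Czabarka, L.~A. Sz\'ekely, and S. Wagner. A tanglegram Kuratowski theorem. arXiv:1708.00309, 2017.

\bibitem{EF} D. Eppstein and D. Frishberg. Improved mixing for the convex polygon triangulation flip walk. arXiv:2207.09972, 2022.

\bibitem{JSTV} M. Jerrum, J.-B. Son, P. Tetali, and E. Vigoda. Elementary bounds on Poincar\'e and log-Sobolev constants for decomposable Markov chains. \emph{Ann. Appl. Probab.} 14 (2004), 1741--1765.

\bibitem{LP} D.~A. Levin and Y. Peres. \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.

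\bibitem{liu} K. Liu. Characterizing planar tanglegram layouts and applications to edge insertion problems. arXiv:2201.10533, 2022.

\bibitem{martinelli} F. Martinelli. Lectures on Glauber dynamics for discrete spin models. Lecture Notes in Mathematics 1717, Springer, 1999, 93--191.

\bibitem{reduction} F.~A. Matsen IV, S.~C. Billey, A. Kas, and M. Konvalinka. Tanglegrams: a reduction tool for mathematical phylogenetics. \emph{IEEE/ACM Trans. Comput. Biol. Bioinform.} 15 (2018), 343--349.

\bibitem{MT} L. McShine and P. Tetali. On the mixing time of the triangulation walk and other Catalan structures. In \emph{Randomization Methods in Algorithm Design}, DIMACS Series 43, 147--160.

\bibitem{MRS} M. Molloy, B. Reed, and W. Steiger. On the mixing rate of the triangulation walk. In \emph{Randomization Methods in Algorithm Design}, DIMACS Series 43, 179--190.

\bibitem{kneser} A. Molnar, C. Pohoata, M. Zheng, and D.~G. Zhu. A Lov\'asz--Kneser theorem for triangulations. arXiv:2510.27689, 2025.

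\bibitem{RRW} D. Ralaivaosaona, J.~B. Ravelomanana, and S. Wagner. Counting planar tanglegrams. \emph{AofA 2018}, LIPIcs 110, 32:1--32:18.

\bibitem{remy} J.-L. R\'emy. Un proc\'ed\'e it\'eratif de d\'enombrement d'arbres binaires et son application \`a leur g\'en\'eration al\'eatoire. \emph{RAIRO Inform. Th\'eor.} 19 (1985), 179--195.

\bibitem{schaeffer} G. Schaeffer. Random sampling of large planar maps and convex polyhedra. \emph{STOC 1999}, 760--769.

\end{thebibliography}

\end{document}
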